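\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hyperindex,breaklinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Time-like Kasner singularities and gravitational collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that time-like singularities of the Kasner type, including the
line-like ones, cannot be formed by a collapse of matter obeying the dominant
energy condition. The obstruction is local and needs no symmetry. We also find
the optimal bound on the negative energy density required to cut such a
singularity off.
\end{abstract}

This note deals with the formation of naked time-like singularities. We first
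fix the terms. Let $x$ be the proper distance from a singularity. The
singularity is of the time-like Kasner type if the hypersurfaces
$x=\mathrm{const}$ are time-like and their three scale factors behave as powers
$x^{p_i}$. The precise conditions are (a)--(d) below. We say that it is
\emph{formed by a collapse} if the geometry of its slice $t=\mathrm{const}$, at
arbitrarily small $x$, occurs inside complete nonsingular spatial slices. This
is what happens when a contracting body uncovers the singular metric, in a
finite or an infinite time.

Such singularities are natural tests of the Cosmic Censorship Principle
\cite{Penrose}. Parnovsky \cite{Par} divided them into point-like, line-like
and paradox-like ones. He argued on physical grounds that the first and the
last kind do not arise in a collapse, and he singled out the formation of a
line-like singularity as the problem to be solved. We prove that under the
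dominant energy condition none of the three kinds is formed
(Theorem~\ref{th:main} and Corollary~\ref{cor:dev}). The reason is that a small,
regular, compact piece of space near the singularity does not fit into any
complete slice, whatever the matter, the topology and the total mass of that
slice may be.

The closest earlier results use either a symmetry or a whole closed surface.
The positive mass theorem \cite{SY,Witten} excludes a negative total mass.
Cylindrical sources are restricted by the C-energy \cite{Thorne}; see also
\cite{GT,BZ}. Static shells with a flat interior and a Zipoy--Voorhees exterior
have a minimal size \cite{Saito}. Without symmetry, there are bounds on the
least or the total mean curvature of a closed surface enclosing matter of
positive energy \cite{HMZ,ShiTam,Gromov}, most recently in
\cite{Baer,FHH,Raulot}. They require the surface to be untrapped everywhere, or
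contain constants depending on its geometry and on a lower bound for its mean
curvature. We have to work with the boundary of a small box, whose mean
curvature is large and of both signs. The new step is to count the eigenvalues
of the boundary Dirac operator which cross zero in each direction, and to
compare the two numbers.

Let us fix the notation and include the cosmological constant. We put $G=c=1$.
An initial data set $(M,g,k)$ is a smooth connected Riemannian three-manifold
with a symmetric tensor $k$. It is complete if $g$ is complete and $M$ has no
boundary. Its energy and momentum densities are defined by
\begin{equation}\label{constraints}
16\pi\rho=R+(\tr k)^2-|k|^2,\qquad 8\pi J=\operatorname{div}k-d\tr k .
\end{equation}
For $\kappa\ge0$ we consider the condition
\begin{equation}\label{energy}
8\pi(\rho-|J|)\ge-3\kappa^2 .
\end{equation}
For $\kappa=0$ this is the dominant energy condition. A cosmological constant
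of either sign is allowed for by a suitable $\kappa$. The rescaling
$(g,k)\to(\varepsilon^{-2}g,\varepsilon^{-1}k)$ replaces $\kappa$ by
$\varepsilon\kappa$, so any fixed $\kappa$ is negligible at small distances.

We start with the simplest data, which depend on $x$ alone. A \emph{layer} is
the set $[x_0,x_1]\times\mathbb R^2$ with a metric
\begin{equation}
g_0=dx^2+h_{ab}(x)\,dy^ady^b
\end{equation}
and a tensor $k_0$ whose components depend only on $x$. The planes
$x=\mathrm{const}$ have the mean curvature $H=\partial_x\ln\sqrt{\det h}$. Let
$P$ be the trace of $k_0$ over such a plane, and put
\begin{equation}\label{Q}
Q_\kappa(x)=\sqrt{\det h}\;\sgn H\;\bigl(H^2-P^2-4\kappa^2\bigr)_+ ,
\end{equation}
where $(\cdot)_+$ is the positive part. Denote by $B_L$ the compact box
$[x_0,x_1]\times\{|y|\le L+1\}$. A data set contains a \emph{$\delta$-copy} of
$B_L$ if there is an embedding $\Phi:B_L\to M$ with
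\[
\|\Phi^*g-g_0\|_{C^1}+\|\Phi^*k-k_0\|_{C^0}<\delta .
\]

\begin{theorem}\label{th:box}
Let a layer and a number $\kappa\ge0$ be given, with $\kappa=0$ or $k_0=0$.
Suppose that $Q_\kappa(x_0)>Q_\kappa(x_1)$. Then there are $L$ and $\delta>0$
such that no complete data set obeying $8\pi(\rho-|J|)\ge-3(\kappa+\delta)^2$
contains a $\delta$-copy of $B_L$.
\end{theorem}

The proof uses Witten's spinors. Let $S$ be the boundary of a ball or of a
solid torus in a complete data set. Passing to the orientation cover, we may
assume that $M$ is oriented, and hence spin. Let $\Omega$ be the closure of the
complement of the ball or solid torus, and let $\nu$ be the unit normal of $S$
pointing out of $\Omega$. We use four-component spinors. An orthonormal frame
$e_i$ acts on them by anti-Hermitian Clifford multiplication with $e_i^2=-1$,
and $e_0$ is a parallel Hermitian involution anticommuting with all $e_i$. Put
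\[
\hat\nabla_i=\nabla_i+\tfrac12k_{ij}e_je_0,\qquad D=e_i\hat\nabla_i .
\]
The operator $D$ is formally self-adjoint. For smooth $\varphi$ of compact
support in $\Omega$, not necessarily vanishing on $S$, Witten's identity
\cite{Witten,PT} reads
\begin{equation}\label{witten}
\int_\Omega\Bigl(|\hat\nabla\varphi|^2-|D\varphi|^2
+4\pi\langle(\rho+J_ie_ie_0)\varphi,\varphi\rangle\Bigr)
=\int_S\langle\nu e_a\hat\nabla_a\varphi,\varphi\rangle .
\end{equation}
Here $e_a$, $a=1,2$, are tangent to $S$, and the product is linear in its first
argument. Let $H_S=\operatorname{div}_S\nu$ and $P_S=k(e_a,e_a)$. Then
\begin{equation}\label{AV}
\begin{gathered}
\nu e_a\hat\nabla_a+i\kappa\nu=A+V,\qquad A=\nu e_a\nabla_a+\tfrac12H_S,\\
V=-\tfrac12H_S-\tfrac12P_S\,\nu e_0+\tfrac12k(e_a,\nu)\,e_ae_0+i\kappa\nu .
\end{gathered}
\end{equation}
The matrix $V$ is Hermitian. The operator $A$ consists of two copies of the
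intrinsic Dirac operator of $S$, and it anticommutes with $\nu$. It is
invertible for every metric on $S$. Indeed, the dimension of its kernel is a
conformal invariant \cite{Hitchin}, and it is zero for a round sphere and for a
flat torus with a bounding spin structure. Put $A_s=A+sV$ for $0\le s\le1$. We
number the eigenvalues $\lambda_j(s)$, $j\in\mathbb Z$, of $A_s$ in increasing
order, with multiplicities and continuously in $s$, so that
$\lambda_0(0)<0<\lambda_1(0)$.

\begin{lemma}
If the complete data set obeys \eqref{energy} with $\kappa>0$, then
$\lambda_1(1)\ge0$.
\end{lemma}

This is a form of the eigenvalue estimate of \cite{HMZ} which needs no sign of
$H_S$. The imaginary shift used in the proof is taken from \cite{Baer,Raulot}.

\begin{proof}
Let $\psi\in L^2(\Omega)$ be a smooth solution of
$(D+\frac32i\kappa)\psi=0$. Since $\Omega$ is complete, there are compactly
supported cutoff functions $\zeta_n\to1$, equal to $1$ near $S$, with
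$\sup|d\zeta_n|\to0$. Green's formula for $\zeta_n\psi$ gives in the limit
\begin{equation}\label{green}
3\kappa\int_\Omega|\psi|^2=\int_S\langle i\nu\psi,\psi\rangle .
\end{equation}
Apply \eqref{witten} to $\zeta_n\psi$ and use \eqref{energy} together with
$|D\varphi|^2\le3|\hat\nabla\varphi|^2$. In the limit we get
\[
\int_S\langle\nu e_a\hat\nabla_a\psi,\psi\rangle
\ge-\tfrac23\|D\psi\|^2-\tfrac32\kappa^2\|\psi\|^2=-3\kappa^2\|\psi\|^2 .
\]
By \eqref{AV} and \eqref{green} this means that
\begin{equation}\label{positive}
\int_S\langle A_1\psi,\psi\rangle\ge0 .
\end{equation}

For $c$ outside the spectrum of $A_s$, let $\mathcal B(s,c)$ be the following
boundary condition: $\psi|_S$ lies in the spectral subspace of $A_s$ with
eigenvalues below $c$. We use these facts from \cite[Secs.~7, 8]{BB}, valid for
Dirac-type operators on complete manifolds with compact boundary. The condition
$\mathcal B(s,c)$ is elliptic, and solutions obeying it are smooth up to $S$.
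The boundary problem is Fredholm if the operator and its adjoint are coercive
at infinity. Its index does not change under continuous deformations of the
condition, and it grows by $n$ if the space of allowed boundary values is
enlarged by $n$ dimensions.

Coercivity holds here because
$\|(D\pm\frac32i\kappa)\varphi\|\ge\frac32\kappa\|\varphi\|$ for $\varphi$
compactly supported in the interior of $\Omega$. Since $A$ is invertible and
anticommutes with $\nu$, the operator $D$ with the condition $\mathcal B(0,0)$
is self-adjoint. So $D+\frac32i\kappa$ with this condition is invertible and
has index $0$. Since $V$ is smooth and of order zero, the spectral projections
defining $\mathcal B(s,c)$ are norm continuous in $s$ on $H^{1/2}(S)$, as long
as $c$ stays outside the spectrum. It follows that the index for
$\mathcal B(s,c)$ equals $j$ whenever $\lambda_j(s)<c<\lambda_{j+1}(s)$.

Suppose that $\lambda_1(1)<0$, and take $c\in(\lambda_1(1),0)$ outside the
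spectrum of $A_1$. The index for $\mathcal B(1,c)$ is then positive, so there
is a solution $\psi\ne0$ obeying this condition. By \eqref{positive} we have
$\psi|_S=0$, and then \eqref{green} gives $\psi=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:box}]
We work first in the layer itself. Let $S\subset B_L$ be the sphere consisting
of the two flat discs $\{x=x_0,\,|y|\le L\}$ and $\{x=x_1,\,|y|\le L\}$ and a
rim joining them smoothly. The rim is obtained by rotating a fixed profile
curve placed in $L\le|y|\le L+1$. Its area is $O(L)$. In coordinate patches of
fixed size, $A_s$ is uniformly elliptic and all derivatives of its coefficients
are bounded independently of $L$. On the first disc $H_S=H(x_0)$, and on the
second $H_S=-H(x_1)$. We shall show that $\lambda_1(1)<0$ for large $L$, by
estimating the spectral flow \cite{APS} through a trace, as in \cite{Taubes}.

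Fix $\tau>0$. Choose a smooth function $0\le f\le1$ equal to $1$ on
$(-\infty,-\tau]$ and to $0$ on $[0,\infty)$. Choose a smooth function
$0\le F\le1$ equal to $1$ on $[-\tau,0]$ and supported in $[-2\tau,\tau]$. If
$\lambda_1(1)\ge0$, then first order perturbation theory gives
\begin{equation}\label{flow}
\int_0^1\Tr\bigl(Vf'(A_s)\bigr)\,ds
=\sum_j\bigl[f(\lambda_j(1))-f(\lambda_j(0))\bigr]\le\Tr F(A).
\end{equation}
Indeed, the terms with $j\ge1$ vanish, and a term with $j\le0$ is at most
$1-f(\lambda_j(0))\le F(\lambda_j(0))$.

Both traces in \eqref{flow} are local for large $L$, by the finite propagation
speed argument of \cite{CGT}. The elliptic estimate
$\sup|\varphi|\le C\|(1+A_s^2)\varphi\|$ holds uniformly in $s$ and $L$. Hence,
for any Schwartz function $G$, the integral kernel of $G(A_s)$ is bounded by
\begin{equation}\label{kernel}
C^2\sup_\lambda\,(1+\lambda^2)^2|G(\lambda)| .
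\end{equation}
Let $G_T$ be obtained from $G$ by smoothly cutting off its Fourier transform to
$[-T,T]$. By \eqref{kernel}, the kernel of $(G-G_T)(A_s)$ tends to zero
uniformly as $T\to\infty$. The group $e^{itA_s}$ propagates with unit speed. So
at points farther than $T$ from the rim, the kernel of $G_T(A_s)$ on the
diagonal is the same as on the infinite plane. The remaining points have area
$O(TL)$. Therefore, as $L\to\infty$ and uniformly in $s$,
\begin{equation}\label{weyl}
\frac{\Tr\bigl(WG(A_s)\bigr)}{\pi L^2}\longrightarrow
\sum_{x=x_0,x_1}\sqrt{\det h}\int\tr\bigl(WG(a_s(\xi))\bigr)
\frac{d^2\xi}{(2\pi)^2},
\end{equation}
where $W=1$ or $W=V$. Here $a_s(\xi)=\xi_ac_a+sV$, with $c_a=i\nu e_a$, is the
constant coefficient operator on the plane in the Fourier representation.

It remains to diagonalize $a_1(\xi)$. The matrices $c_1$, $c_2$ and
$c_3=\nu e_0$ are anticommuting Hermitian involutions. The involution
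$\Gamma=-ic_1c_2c_3$ commutes with them and has two-dimensional eigenspaces.
Moreover $e_1e_0=-\Gamma c_2$ and $e_2e_0=\Gamma c_1$. So the third term of $V$
only shifts $\xi$ by $\Gamma\alpha$, where
$\alpha=\frac12(k(e_2,\nu),-k(e_1,\nu))$. The involution $i\nu$ anticommutes
with $c_1$ and $c_2$. Thus, in both cases $\kappa=0$ and $k_0=0$, the four
eigenvalues of $a_1(\xi)$ are
\begin{equation}\label{eigen}
-\tfrac12H_S\pm\sqrt{|\xi+\Gamma\alpha|^2+\tfrac14P^2+\kappa^2},
\qquad\Gamma=\pm1 .
\end{equation}

Suppose that \eqref{flow} holds for arbitrarily large $L$. Divide it by
$\pi L^2$ and use \eqref{weyl}. On the left, the integral over $s$ gives the
integrand $\tr f(a_1(\xi))-\tr f(a_0(\xi))$, which is bounded and has compact
support. Now let $\tau\to0$. The right side is $O(\tau^2)$. The integrand on
the left tends, for almost all $\xi$, to the number of negative eigenvalues
\eqref{eigen} minus two. For each sign of $\Gamma$ this contributes $\sgn H_S$
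on a disc of area $\frac\pi4(H^2-P^2-4\kappa^2)_+$ in the $\xi$-plane, and zero
outside it. We obtain
\begin{equation}
\frac{1}{8\pi}\bigl(Q_\kappa(x_0)-Q_\kappa(x_1)\bigr)\le0,
\end{equation}
contrary to the assumption. Hence $\lambda_1(1)<0$ for all large $L$.

Fix such an $L$. Trivialize the spinor bundle over $B_L$ by the Gram--Schmidt
frame, and conjugate $A_s$ by the square root of the area density. The
coefficients of $A_s$ are then continuous functions of $g$, $\partial g$, $k$
and $\kappa$. So $A_s:H^1\to L^2$ depends continuously on $(g,k,\kappa)$ in
$C^1\times C^0\times\mathbb R$, and so do its eigenvalues. Their numbering is
preserved because $A$ is always invertible. For small $\delta$ we therefore
still have $\lambda_1(1)<0$ on every $\delta$-copy of $B_L$, with $\kappa$
replaced by $\kappa+\delta$. By the Lemma, such a copy cannot lie in a complete
data set obeying the stated energy condition.
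\end{proof}

The hypothesis of Theorem~\ref{th:box} has a simple meaning. A plane is called
untrapped if $|H|>|P|$, that is, if its mean curvature vector is space-like.

\begin{corollary}\label{cor:layer}
Let a sequence of complete data sets obey \eqref{energy} with $\kappa_n\to0$
and contain $\delta_n$-copies of the boxes $B_{L_n}$ of one layer, with
$\delta_n\to0$ and $L_n\to\infty$. Then this layer has no untrapped plane.
\end{corollary}

\begin{proof}
In \eqref{constraints} the highest derivatives enter linearly, with
coefficients depending only on $g$. So $\rho$ and $J$ converge as
distributions, and the layer obeys $\rho\ge|J|$. Suppose that it has an
untrapped plane. Reversing $x$ if necessary, we have $H>|P|$ on an interval.
Put $\chi=\frac12\partial_xh$, and let $\bar k$ and $w$ be the restrictions of
$k_0$ and $k_0(\partial_x,\cdot)$ to the planes. The constraints
\eqref{constraints} become
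\begin{align*}
2H'&=-16\pi\rho-H^2-|\chi|^2+P^2+2Pk_{xx}-|\bar k|^2-2|w|^2,\\
P'&=Hk_{xx}-\langle\chi,\bar k\rangle-8\pi J_x .
\end{align*}
Consequently
\begin{align*}
\frac{Q_0'}{\sqrt{\det h}}
&=-16\pi(H\rho-PJ_x)-H\bigl(|\chi|^2+|\bar k|^2+2|w|^2\bigr)
+2P\langle\chi,\bar k\rangle\\
&\le-(H-|P|)\,|\chi|^2<0,
\end{align*}
since $|\chi|^2\ge H^2/2$. Theorem~\ref{th:box} applied to this interval gives
a contradiction.
\end{proof}

The last computation is the planar case of the monotonicity of the Hawking mass
\cite{Hawking}. The absence of untrapped orbits is familiar for cosmological
models with a global toroidal symmetry \cite{Rendall}. Here the symmetry is only
approximate and holds only in a finite box. Equality $|H|=|P|$ does occur, for
the horospheres of a hyperboloid in Minkowski space.

Now we turn to singularities. The spatial Kasner metric is
\begin{equation}\label{kasner}
ds^2=-dx^2+x^{2p_1}dt^2-x^{2p_2}dy^2-x^{2p_3}dz^2,\qquad p_1+p_2+p_3=1 .
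\end{equation}
In vacuum $\sum p_i^2=1$, and with a scalar field $\sum p_i^2<1$. In both cases
all $p_i<1$ unless the metric is flat. Then $\sigma=p_2+p_3=1-p_1$ lies in
$(0,2)$. The slice $t=0$ has $k=0$ and $\sqrt{\det h}=x^\sigma$, so
\begin{equation}\label{QK}
Q_\kappa(x)=x^{\sigma-2}\bigl(\sigma^2-4\kappa^2x^2\bigr)_+,\qquad
Q_\kappa(1)>Q_\kappa(2)\quad\text{for }\kappa<\sigma/2 .
\end{equation}
The sign of the mass plays no role in this inequality.

If $y$ has period $2\pi b$, the vacuum metric \eqref{kasner} is the field of an
infinite thread. In this case we can find exactly how far it may be uncovered.

\begin{theorem}\label{th:thread}
For a non-flat vacuum metric \eqref{kasner} with $y$ of period $2\pi b$, put
$x_*=(\sigma b)^{1/(1-p_2)}$. If $x_0>x_*$, the region $x\ge x_0$ of the slice
$t=0$ is a part of a complete data set with $\rho\ge|J|$. If $0<x_0<x_*$, then
for any $x_1>x_0$ a sufficiently long finite piece of the tube
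$x_0\le x\le x_1$ is a part of no such data set.
\end{theorem}

\begin{proof}
Let $x_0<x_*$. Repeat the proof of Theorem~\ref{th:box} with $\kappa=0$, taking
for $S$ the torus formed by the cylinders $\{x=x_0,\,|z|\le L\}$ and
$\{x=x_1,\,|z|\le L\}$ and two rims. The wave number around a cylinder is now
$j/(bx^{p_2})$, where $j$ runs over $\mathbb Z$ or over $\mathbb Z+\frac12$,
according to the spin structure. We divide \eqref{flow} by $2L$. In the limit
its right side is $O(\tau)$, and the role of $Q_0/8\pi$ is taken by
\[
N(x)=\frac{x^{p_3-1}}{\pi}\sum_j
\Bigl(\sigma^2-\frac{4j^2x^{2-2p_2}}{b^2}\Bigr)_+^{1/2}.
\]
For either spin structure $N$ is positive for $x<x_*$, and it is strictly
decreasing wherever it is positive. Thus $N(x_0)>N(x_1)$, and the same
contradiction follows.

Let $x_0>x_*$. With $a=bx^\sigma$ and $\phi=y/b$, the slice has the metric
\[
g=e^{2(\gamma-U)}da^2+a^2e^{-2U}d\phi^2+e^{2U}dz^2,\qquad
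e^U=x^{p_3},\quad e^\gamma=(x/x_*)^{1-p_2}.
\]
For arbitrary functions $U(a)$ and $\gamma(a)$, such a metric has
$R=2a^{-1}e^{2(U-\gamma)}(\gamma'-aU'^2)$. For the thread this is zero. Let
$a_0=bx_0^\sigma$ and choose $0<a_1<a_0$ with $\gamma(a_1)>0$. Multiply $U'$ by
a cutoff with values in $[0,1]$, equal to $0$ for $a\le a_1$ and to $1$ for
$a\ge a_0$, keeping $U$ unchanged for $a\ge a_0$. Keep $\gamma$ for $a\ge a_1$,
and continue it as a smooth nondecreasing function vanishing near $a=0$. The
new metric is regular on the axis, complete, and has $R\ge0$. We take $k=0$.
\end{proof}

The function $\gamma$ is, up to a factor, Thorne's C-energy \cite{Thorne}. So
the restriction $\gamma\ge0$, known for cylindrical sources, remains exact when
nothing is assumed about the source or about the rest of the slice.

We pass to singularities without symmetry. Let $\omega^1,\omega^2,\omega^3$ be
a smooth coframe and $p_i$ smooth functions of the coordinates $(t,y,z)$ near a
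point $q$ with $t=0$. The generalized spatial Kasner metric, together with its
corrections $r_{\alpha\beta}$, is
\begin{equation}\label{gk}
ds^2=(\eta_{\alpha\beta}+r_{\alpha\beta})\,\theta^\alpha\theta^\beta,\qquad
\theta^0=dx,\qquad\theta^i=x^{p_i}\omega^i,
\end{equation}
where $\eta=\mathrm{diag}(-1,1,-1,-1)$. Let $E_\alpha$ be the frame dual to
$\theta^\alpha$, and let $\Sigma$ be the slice $t=0$. We assume the following
in a neighbourhood of $q$, for small $x>0$.
\begin{itemize}
\item[(a)] $p_1+p_2+p_3=1$, and all $p_i<1$.
\item[(b)] $\omega^i\wedge d\omega^i=0$ for each $i$ with $p_i(q)\le0$.
\item[(c)] $r_{\alpha\beta}\to0$ and $xE_\gamma r_{\alpha\beta}\to0$ uniformly
as $x\to0$.
\item[(d)] $\Sigma$ is uniformly space-like: on its tangent vectors
$(\theta^1)^2\le C_0[(\theta^2)^2+(\theta^3)^2]$ with a constant $C_0<1$.
\end{itemize}
Condition (b) is the usual one for a non-oscillating solution \cite{BKL}.
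Condition (d) holds, for example, if $\omega^1$ is proportional to $dt$. No
field equations are assumed. The form \eqref{gk} is that of the Weyl
singularities, the simple line sources \cite{Israel} and their generalization
reviewed in \cite{Par}. Denote by $\Sigma_\varepsilon$ the part
$\varepsilon\le x\le2\varepsilon$ of $\Sigma$ over a fixed, arbitrarily small,
closed disc centred at $q$.

\begin{theorem}\label{th:main}
Let the metric \eqref{gk} obey \textup{(a)--(d)}, and let
\begin{equation}\label{constant}
0<C_1<\frac{3\,(1-p_1(q))^2}{32\pi}.
\end{equation}
For all sufficiently small $\varepsilon$, every complete data set containing
$\Sigma_\varepsilon$ has a point at which
\begin{equation}\label{violation}
\rho-|J|<-C_1/\varepsilon^2 .
\end{equation}
The same is true if it contains a sufficiently close approximation to
$\Sigma_\varepsilon$ in $C^1\times C^0$. In particular, the singularity is not
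formed by a collapse in which $\rho-|J|$ stays bounded below. The constant in
\eqref{constant} is optimal.
\end{theorem}

\begin{proof}
By (d), the forms $\omega^2$ and $\omega^3$ are independent on the surface
$t=0$. Since this surface is two-dimensional, we can choose coordinates $y,z$
on it, vanishing at $q$, such that $\omega^2=m_2\,dy$ and $\omega^3=m_3\,dz$
with $m_2(q)=m_3(q)=1$. On $\Sigma$ we have
\[
\theta^1=\beta_2\theta^2+\beta_3\theta^3,\qquad
\beta_j=b_j(y,z)\,x^{p_1-p_j},\qquad\beta_2^2+\beta_3^2\le C_0,
\]
with smooth $b_j$. If $p_1(q)<p_j(q)$, the last bound forces $b_j=0$ near $q$.

Substitute
\[
x=\varepsilon X,\qquad y=\varepsilon^{1-p_2(q)}Y,\qquad
z=\varepsilon^{1-p_3(q)}Z,
\]
with $1\le X\le2$ and $Y,Z$ in a bounded set. By (a), $y$ and $z$ tend to zero
as positive powers of $\varepsilon$. So smooth functions of $y,z$ tend to
constants, and the factors $\varepsilon^{p_i-p_i(q)}$ tend to $1$, in $C^1$ with
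respect to $X,Y,Z$. Likewise $\beta_j$ tends in $C^1$ to a constant
$\bar\beta_j$, which is zero unless $p_j(q)=p_1(q)$. The fields
$\partial_X,\partial_Y,\partial_Z$ are bounded combinations of the fields
$xE_\gamma$, so (c) gives $r_{\alpha\beta}\to0$ in $C^1$. Hence the rescaled
metric $\varepsilon^{-2}g$ of $\Sigma$ converges in $C^1$ to
\begin{equation}\label{limit}
dX^2+X^{2p_2}dY^2+X^{2p_3}dZ^2
-\bigl(\bar\beta_2X^{p_2}dY+\bar\beta_3X^{p_3}dZ\bigr)^2,
\end{equation}
with the exponents taken at $q$. This is a layer in which $\sqrt{\det h}$ is a
positive multiple of $X^\sigma$, where $\sigma=1-p_1(q)$.

Next we show that $\varepsilon^{-1}k\to0$. We have, with no summation,
\[
d\theta^i=\frac{p_i}{x}\,\theta^0\wedge\theta^i
+\ln x\;dp_i\wedge\theta^i+x^{p_i}d\omega^i .
\]
In the last two terms the coefficient of $\theta^i\wedge\theta^j$ is
$O(x^{-p_j}|\ln x|)$, which is $o(1/x)$ by (a). For distinct $i,j,l$ the
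coefficient of $\theta^j\wedge\theta^l$ is $x^{2p_i-1}$ times the component of
$\omega^i\wedge d\omega^i$, which is $o(1/x)$ by (b). By Koszul's formula and
(c), the space-time connection therefore agrees with that of \eqref{kasner} up
to $o(1/x)$ in the frame $E_\alpha$:
\[
\nabla\theta^i=-\frac{p_i}{x}\,\theta^i\otimes\theta^0+o(1/x).
\]
The form $\vartheta=\theta^1-\beta_2\theta^2-\beta_3\theta^3$ is normal to
$\Sigma$, and its norm is bounded away from zero by (d). In the region
considered, the derivatives of $\beta_j$ along $\Sigma$ are $o(1/x)$. So, on
vectors tangent to $\Sigma$,
\[
\nabla\vartheta=-\frac1x\sum_{j=2,3}(p_1-p_j)\,\beta_j\,
\theta^j\otimes\theta^0+o(1/x)=o(1/x).
\]
Thus $k=o(1/x)$ in this frame, and $\varepsilon^{-1}k\to0$ uniformly in the
coordinates $X,Y,Z$.

Define $\kappa$ by $3\kappa^2=8\pi C_1$. Then $\kappa<\sigma/2$. By \eqref{QK},
Theorem~\ref{th:box} applies to the layer \eqref{limit} with $k_0=0$ and
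provides $L$ and $\delta$. For small $\varepsilon$, the rescaled
$\Sigma_\varepsilon$ contains a $\delta$-copy of $B_L$, and so does every
sufficiently close approximation to it. Hence the rescaled complete data set
violates \eqref{energy}. This is \eqref{violation}.

To see that the constant is optimal, take the slice of \eqref{kasner} with
$\sum p_i^2\le1$. It has $R=(1-\sum p_i^2)/x^2\ge0$. Any metric
$dx^2+f_2(x)^2dy^2+f_3(x)^2dz^2$ has
\[
R=-2H'-\tfrac32H^2-\tfrac12\Theta^2,\qquad
H=(\ln f_2f_3)',\quad\Theta=(\ln f_2/f_3)' .
\]
Fix a small $\tau>0$ and keep the Kasner metric for $x\ge\varepsilon$. On
$[(1-\tau)\varepsilon,\varepsilon]$ keep $H$ and switch $\Theta$ off by a
cutoff; this can only increase $R$. For all smaller $x\in\mathbb R$ put
$\Theta=0$, and continue $H$ as a smooth nonincreasing function not exceeding
$\sigma/((1-2\tau)\varepsilon)$. With $k=0$ we get a complete data set on
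$\mathbb R^3$ in which
\[
\rho-|J|\ge-\frac{3\sigma^2}{32\pi(1-2\tau)^2\varepsilon^2}.
\]
Since $\tau$ is arbitrary, the constant cannot be increased.
\end{proof}

The singularity might also be expected to appear at a finite time, on the
boundary of a Cauchy development. This case reduces to the previous one.

\begin{corollary}\label{cor:dev}
Let a globally hyperbolic space-time have a complete space-like Cauchy surface
$M_0$ and obey the Einstein equations with the dominant energy condition and
any cosmological constant. Then no region of it to the future of $M_0$ has a
metric \eqref{gk}, obeying \textup{(a)--(d)}, whose slice $\Sigma$ is acausal.
\end{corollary}

Acausality holds automatically if $t$ is a time function of the space-time.

\begin{proof}
We use the theorem of Bernal and S\'anchez \cite{BS}: in a globally hyperbolic
space-time, a compact acausal space-like hypersurface with boundary, not
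necessarily connected, extends to a space-like Cauchy surface. Choose a smooth
compact domain $K\subset M_0$ whose interior contains
$J^-(\Sigma_\varepsilon)\cap M_0$, and a closed outer collar $K'$ of its
boundary. Apply the theorem to $\Sigma_\varepsilon\cup K'$, with corners
rounded off. Along the flow of a time-like vector field, the resulting Cauchy
surface is a graph over $M_0$. It agrees with $M_0$ on $K'$, and
$\Sigma_\varepsilon$ lies over $K$. Replace it by $M_0$ outside $K\cup K'$. We
obtain a smooth space-like hypersurface which contains $\Sigma_\varepsilon$ and
differs from $M_0$ only over a compact set. It is therefore complete. On it
$8\pi(\rho-|J|)$ is at least the cosmological constant, which contradicts
Theorem~\ref{th:main} for small $\varepsilon$.
\end{proof}

As an example, take a finite thread with the mass parameter $\mu$, described by
the Zipoy--Voorhees metric \cite{Zipoy,Voorhees}. In the spheroidal coordinates
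of \cite{Par}, near an inner point of the singularity $v=0$, it has the form
\[
ds^2=v^{2\mu}F_1^2dt^2-v^{2-2\mu}F_2^2d\phi^2
-v^{2\mu^2-2\mu}F_3^2(dv^2+du^2)
\]
with smooth positive functions $F_i(v,u)$. Put $\Delta=\mu^2-\mu+1$ and
$x=F_3(0,u)v^\Delta/\Delta$. This gives \eqref{gk} with
$\omega^1,\omega^2,\omega^3$ proportional to $dt,d\phi,du$, and with
\[
p_1=\mu/\Delta,\qquad p_2=(1-\mu)/\Delta,\qquad p_3=(\mu^2-\mu)/\Delta .
\]
The corrections $r_{\alpha\beta}$ are smooth in $v,u$ and vanish at $v=0$. On
functions of $v,u$ the fields $xE_\gamma$ act as $O(v)\partial_v+O(v)\partial_u$.
So (a)--(d) hold for every $\mu\ne0,1$, that is, except for the Minkowski and
Schwarzschild metrics. Consequently there is a number $v_*(\mu)>0$ such that,
for $v_0<v_*$, the exterior $v\ge v_0$ has no complete interior with
$\rho\ge|J|$. This covers the point-like ($\mu<0$), the line-like ($0<\mu<1$)
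and the paradox-like ($\mu>1$) singularities at once. The interior need not be
static, axially symmetric or free of horizons.

For the oscillating solution described in \cite{Par} we have only a conditional
statement. Our argument needs just one thin layer at each of a sequence of
scales. By Corollary~\ref{cor:layer}, an oscillating singularity is excluded as
soon as a sequence of its epochs converges, after rescaling, to a non-flat
Kasner layer. The BKL approximation \cite{BKL} predicts this, because each era
ends with exponents far from the flat ones. However, we know of no proof of
this approximation for time-like singularities, and its validity there has been
questioned \cite{Klinger}.

Non-gravitational fields do not help. Theorem~\ref{th:main} already includes
the exponents produced by a scalar field. Near the Reissner--Nordstr\"om
singularity the square of the area radius is asymptotically proportional to
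$x$, so the rescaled static slice converges to the layer with $k_0=0$ and
$h_{ab}=x\delta_{ab}$. Formula \eqref{QK} then applies with $\sigma=1$. Quantum
effects can violate the energy condition, and \eqref{violation} tells how large
the violation has to be. A dimensional estimate, which is not a proof, gives a
vacuum polarization of order $\hbar/\varepsilon^4$. It would reach the required
size only at the Planck length.

Let us return to the Cosmic Censorship Principle. The line-like singularities
left open in \cite{Par} are not formed by a classical collapse, and neither is
any other singularity with a single point obeying (a)--(d). This does not prove
the Principle. Our results leave aside the self-similar naked singularities of
\cite{Chr,RSR}, and spindles whose circumference shrinks so fast that no
untrapped layer appears. They also do not forbid inserting a Kasner singularity
by hand beyond a Cauchy horizon, although its slices cannot then be limits of
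complete slices obeying the energy condition. What they show is that a
classical counterexample has to be sought outside the time-like Kasner family.

\begin{thebibliography}{99}
\bibitem{Penrose} R. Penrose, Riv. Nuovo Cimento \textbf{1}, 252 (1969).
\bibitem{Par} S. L. Parnovsky, \emph{Time-like singularities in General
Relativity}, arXiv preprint (September 2012), and references therein.
\bibitem{SY} R. Schoen, S.-T. Yau, Commun. Math. Phys. \textbf{65}, 45 (1979).
\bibitem{Witten} E. Witten, Commun. Math. Phys. \textbf{80}, 381 (1981).
\bibitem{Thorne} K. S. Thorne, Phys. Rev. \textbf{138}, B251 (1965).
\bibitem{GT} R. Geroch, J. Traschen, Phys. Rev. D \textbf{36}, 1017 (1987).
\bibitem{BZ} J. Bi\v{c}\'ak, M. \v{Z}ofka, \emph{Notes on static cylindrical
shells}, arXiv:gr-qc/0206013.
\bibitem{Saito} D. Saito, D. Yoshida, \emph{Removing naked singularities in
static axially symmetric spacetimes by patching with the flat spacetimes},
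arXiv:2409.18520.
\bibitem{HMZ} O. Hijazi, S. Montiel, X. Zhang, Math. Res. Lett. \textbf{8}, 195
(2001).
\bibitem{ShiTam} Y. Shi, L.-F. Tam, J. Differential Geom. \textbf{62}, 79
(2002).
\bibitem{Gromov} M. Gromov, \emph{Four lectures on scalar curvature}, in
Perspectives in Scalar Curvature, Vol.~1 (World Scientific, 2023).
\bibitem{Baer} C. B\"ar, \emph{Upper bound for the total mean curvature of spin
fill-ins}, arXiv:2601.06713.
\bibitem{FHH} G. Frenck, B. Hanke, S. Hirsch, \emph{Surgery and total mean
curvature}, arXiv:2601.10617.
\bibitem{Raulot} S. Raulot, \emph{Dirac eigenvalues and spacetime mean
curvature estimates for DEC spin fill-ins}, arXiv:2609.08720.
\bibitem{PT} T. Parker, C. H. Taubes, Commun. Math. Phys. \textbf{84}, 223
(1982).
\bibitem{Hitchin} N. Hitchin, Adv. Math. \textbf{14}, 1 (1974).
\bibitem{BB} C. B\"ar, W. Ballmann, \emph{Boundary value problems for elliptic
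differential operators of first order}, Surv. Differ. Geom. \textbf{17}, 1
(2012).
\bibitem{APS} M. F. Atiyah, V. K. Patodi, I. M. Singer, Math. Proc. Cambridge
Philos. Soc. \textbf{79}, 71 (1976).
\bibitem{Taubes} C. H. Taubes, Commun. Anal. Geom. \textbf{15}, 569 (2007).
\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor, J. Differential Geom.
\textbf{17}, 15 (1982).
\bibitem{Hawking} S. W. Hawking, J. Math. Phys. \textbf{9}, 598 (1968).
\bibitem{Rendall} A. D. Rendall, Commun. Math. Phys. \textbf{189}, 145 (1997).
\bibitem{BKL} V. A. Belinskii, I. M. Khalatnikov, E. M. Lifshitz, Adv. Phys.
\textbf{19}, 525 (1970).
\bibitem{Israel} W. Israel, Phys. Rev. D \textbf{15}, 935 (1977).
\bibitem{BS} A. N. Bernal, M. S\'anchez, \emph{Further results on the
smoothability of Cauchy hypersurfaces and Cauchy time functions},
arXiv:gr-qc/0512095, Theorem~1.1 and the remark ending Section~4.
\bibitem{Zipoy} D. M. Zipoy, J. Math. Phys. \textbf{7}, 1137 (1966).
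\bibitem{Voorhees} B. H. Voorhees, Phys. Rev. D \textbf{2}, 2119 (1970).
\bibitem{Klinger} P. Klinger, \emph{Timelike singularities and Hamiltonian
cosmological billiards}, arXiv:1512.03302.
\bibitem{Chr} D. Christodoulou, Ann. Math. \textbf{140}, 607 (1994).
\bibitem{RSR} I. Rodnianski, Y. Shlapentokh-Rothman, Ann. Math. \textbf{198},
231 (2023).
\end{thebibliography}

\end{document}
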